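\documentclass[reqno,centertags]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\T{{\mathsf T}}

\begin{document}

\title[The Hardness of Decoding Rank Metric Codes]{The hardness of decoding Rank Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift a Delsarte rank metric code to an $\F_{q^m}$-linear code in such a way that the $r$th generalized weight increases by exactly $r$. We deduce that, for every fixed $q$, the decoding and minimum distance problems for $\F_{q^m}$-linear rank metric codes are NP-complete under deterministic reductions. This answers a question of Gaborit and Z\'emor. Both problems are NP-complete already for rank two. Further, recognizing MRD codes is coNP-complete, maximum likelihood decoding of Gabidulin codes is NP-hard, and correcting two errors in an MRD code of any fixed minimum distance $d\ge5$ is not possible in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
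\end{abstract}

\maketitle

\section{Introduction}

Rank metric codes come in two kinds. A \emph{Delsarte code} \cite{Del} is a linear space of matrices over the finite field $\F_q$, in which the weight of a matrix is its rank. A \emph{vector code} \cite{Gab} is an $\F_{q^m}$-linear subspace of $\F_{q^m}^n$, in which the weight of a vector is the dimension of the $\F_q$-span of its coordinates. Expanding the coordinates in a basis turns a vector code into a Delsarte code of a very special type. Vector codes have short descriptions, and much of rank-based cryptography rests on the belief that they are hard to decode.

For the Hamming metric, the worst-case complexity of the basic problems is classical. Decoding is NP-complete by Berlekamp, McEliece and van Tilborg \cite{BMT}, and the minimum distance problem is NP-complete by Vardy \cite{V}. Guruswami and Vardy \cite{GV} showed that maximum likelihood decoding remains NP-hard for Reed--Solomon codes. For Delsarte codes, decoding is the MinRank problem, which is NP-complete by Buss, Frandsen and Shallit \cite{BFS}. Recently Guruswami, Ren and Tang \cite{GRT}, building on work of Khot and Saket \cite{KS}, proved strong hardness results for finding a matrix of low rank in a Delsarte code that contains a matrix of rank one. These results do not apply to vector codes, because the matrix spaces involved are not linear over an extension field. For vector codes, the best result known to us is that of Gaborit and Z\'emor \cite{GZ}. They multiply the coordinates of a Hamming metric code by random elements of a large extension field, and obtain \emph{randomized} reductions to the decoding and minimum distance problems. They ask for deterministic reductions, that is, whether the two problems are NP-complete.

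We show that they are, and in a stronger form than holds for the Hamming metric. For every fixed $q$, decoding is NP-complete for errors of rank $2$ and codes of redundancy $3$, and the minimum distance problem is NP-complete for weight $2$ and redundancy $2$. These parameters cannot be lowered unless $\mathrm P=\mathrm{NP}$. For each fixed $w\ge 2$, it is NP-hard to distinguish codes of redundancy $w$ and minimum distance $2$ from maximum rank distance (MRD) codes of the same redundancy (Theorem~\ref{main} and Corollary~\ref{npc}). Since words of bounded Hamming weight can be listed in polynomial time, a reduction that preserves weights, like that of \cite{GZ}, cannot give such statements. We also prove a rank metric counterpart of the theorem of Guruswami and Vardy (Corollary~\ref{gab}). Finally, we show under a randomized reduction that decoding stays hard within an arbitrarily small fraction of the minimum distance (Corollary~\ref{unique}). For the Hamming metric, the corresponding theorem of Dumer, Micciancio and Sudan \cite{DMS} needs a radius larger than half the minimum distance.

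Our polymatroid terminology is that of Ghorpade and Johnsen \cite{GJ}. They replace a rank metric code by its $(q,m)$-polymatroid, in the sense of Shiromoto \cite{S} (see also \cite{GJLR}), and obtain the generalized weights and their Wei duality from the conullity function alone. This function is defined on subspaces over $\F_q$ for both kinds of codes, and we state our comparison of them in its terms. We attach a vector code $L$ to a Delsarte code $C$, and show that a subspace of conullity $r$ for $L$ gives a subspace of conullity at least $r$ for $C$, whose dimension is smaller by at least $r$. The outcome is the formula $d_r(L)=d_r(C)+r$ for the generalized weights, which carries hardness from Delsarte codes to vector codes. Wei duality then carries it from small redundancy to small dimension. The use of generic field elements goes back to \cite{GZ}, and the Delsarte codes that we lift are the spaces of moment matrices used in \cite{GRT}.

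Section~\ref{sec2} collects definitions and known results. The lift is introduced in Section~\ref{sec3}, where its generalized weights are determined. Section~\ref{sec4} describes the hard Delsarte codes, and the hardness results for vector codes are proved in Section~\ref{sec5}. In Section~\ref{sec6} we treat unbounded weights and obtain a deterministic reduction that preserves approximation factors.

\section{Preliminaries about Codes and their Polymatroids}\label{sec2}

The prime power $q$ is fixed throughout. We write $\F=\F_q$ and $\K=\F_{q^m}$. Vectors are rows, and $M^\T$ is the transpose of a matrix $M$. For $E=\F^n$, let $\Sigma(E)$ be the set of subspaces of $E$, and let $X^\perp$ be the orthogonal space of $X\in\Sigma(E)$ for the dot product.

\begin{definition}[\cite{S,GJ}]
A \emph{$(q,a)$-polymatroid} is a pair $P=(E,\rho)$, where $\rho:\Sigma(E)\to\mathbb Z$ is increasing and submodular and satisfies $0\le\rho(X)\le a\dim X$. Its \emph{conullity function} and its \emph{generalized weights} are
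$$
\nu^*(X)=\rho(E)-\rho(X^\perp),\qquad d_r(P)=\min\{\dim X:\nu^*(X)\ge r\}\quad(1\le r\le\rho(E)).
$$
\end{definition}

Let $C\subseteq\F^{a\times b}$ be a Delsarte code. For $Y\in\Sigma(\F^b)$, let $C(Y)$ consist of the matrices in $C$ whose rows lie in $Y$. Then $Y\mapsto\dim C(Y)$ is the conullity function of a $(q,a)$-polymatroid \cite{S,GJ}. We denote its generalized weights by $d_r(C)$. In particular, $d_1(C)$ is the least rank of a nonzero matrix in $C$.

For $x\in\K^n$, let $\supp(x)$ be the smallest $X\in\Sigma(\F^n)$ whose $\K$-span $\K X$ contains $x$. The \emph{rank weight} $\wt(x)=\dim\supp(x)$ equals the dimension of the $\F$-span of the coordinates of $x$. For a vector code $L\subseteq\K^n$, put $L(X)=L\cap\K X$. Then $X\mapsto\dim_\K L(X)$ is the conullity function of a $(q,1)$-polymatroid \cite{JP}, whose generalized weights we denote by $d_r(L)$. The \emph{minimum distance} $d_1(L)$ is the least weight of a nonzero word. If $L=\ker H=\{x:Hx^\T=0\}$ and the rows of $B$ form a basis of $X$, then
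\begin{equation}\label{conull}
\dim_\K L(X)=\dim X-\rank(HB^\T).
\end{equation}

The next result is due to Ducoat \cite{Duc}. It is also the case of $(q,1)$-polymatroids in the duality theorem of \cite{GJ}.

\begin{theorem}[Wei duality]\label{wei}
Let $L\subseteq\K^n$ be a vector code of dimension $k$, and let $L^\perp$ be its dual for the dot product. Then $d_1(L)<\dots<d_k(L)$, and the sets
$$
\{n+1-d_r(L):1\le r\le k\}\quad\text{and}\quad\{d_j(L^\perp):1\le j\le n-k\}
$$
partition $\{1,\dots,n\}$.
\end{theorem}

We call $n-k$ the \emph{redundancy} of $L$. We have $d_1(L)\le n-k+1$, and when $n\le m$, the code is \emph{MRD} if equality holds. Examples are the \emph{Gabidulin codes} \cite{Gab}, spanned by $(g_1^{q^j},\dots,g_n^{q^j})$ for $0\le j<k$, where $g_1,\dots,g_n\in\K$ are linearly independent over $\F$. We reserve the name for this family, whereas \cite{GJ} uses it for all vector codes.

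\begin{definition}
The input to each of the following problems includes the field $\K$, given by an irreducible polynomial of degree $m$ over $\F$, a matrix $H$ over $\K$, and an integer $\tau$.
\begin{enumerate}
\item[(a)] \textsc{Rank Decoding}: given also a column vector $\sigma$, is there $e$ with $He^\T=\sigma$ and $\wt(e)\le\tau$?
\item[(b)] \textsc{Rank Distance}: is there $x\ne0$ with $Hx^\T=0$ and $\wt(x)\le\tau$?
\end{enumerate}
\end{definition}

Both problems lie in NP. Unless stated otherwise, algorithms are deterministic and reductions are many-one. We use the theorem of Shoup \cite{Sh} that, for fixed $q$, an irreducible polynomial of degree $m$ over $\F$ can be found in time polynomial in $m$.

\begin{definition}
A tuple $\alpha\in\K^N$ is \emph{$s$-generic} if no nonzero polynomial in $\F[z_1,\dots,z_N]$ of total degree at most $s$ vanishes at $\alpha$.
\end{definition}

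Such tuples come from sets of integers with distinct sums, as in the constructions of Sidon spaces in \cite{RRT}. The following version is standard.

\begin{lemma}\label{generic}
Let $p>\max\{N,s\}$ be a prime, and put
$$
\omega_i=\sum_{j=1}^s(i^j\bmod p)\,(sp)^{j-1}\quad\text{for }0\le i\le N.
$$
Then every sum $\omega_{i_1}+\dots+\omega_{i_s}$ is less than $(sp)^s$ and determines the multiset $\{i_1,\dots,i_s\}$. If $m\ge(sp)^s$ and $\K=\F(\theta)$, then $(\theta^{\omega_1},\dots,\theta^{\omega_N})$ is $s$-generic.
\end{lemma}

\begin{proof}
No carries occur when $s$ of these numbers are added in base $sp$. So the sum is less than $(sp)^s$, and it determines $i_1^j+\dots+i_s^j$ modulo $p$ for $1\le j\le s$. As $p>s$, Newton's identities determine the multiset modulo $p$, and hence the multiset itself. Since $\omega_0=0$, distinct monomials of degree at most $s$ evaluate to distinct powers $\theta^e$ with $0\le e<m$. These are linearly independent over $\F$.
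\end{proof}

We can take $p\le2\max\{N,s\}$. Thus, for fixed $s$, a field $\K$ and an $s$-generic tuple in $\K^N$ can be constructed in time polynomial in $N$.

\section{Generalized Weights of Lifted Codes}\label{sec3}

Let $C\subseteq\F^{a\times b}$ be a Delsarte code with basis $A_1,\dots,A_k$. For $\lambda\in\K^k$, write $A(\lambda)=\sum_j\lambda_jA_j$.

\begin{definition}
The \emph{lift} of $C$ at $\alpha\in\K^a$ is the vector code
$$
L_\alpha(C)=\{(\alpha A(\lambda),\,\lambda):\lambda\in\K^k\}\subseteq\K^{b+k}.
$$
It is the kernel of the $b\times(b+k)$ matrix
$$
H_\alpha=\big(\,I_b\;\big|\;-A_1^\T\alpha^\T\;\;\cdots\;\;-A_k^\T\alpha^\T\,\big).
$$
\end{definition}

If $\lambda\in\F^k$, then the corresponding word has weight at most $\rank A(\lambda)+1$. The difficulty is to control the words whose $\lambda$ has larger weight. We do this with the next lemma. Over large fields it is a lemma of Flanders \cite{Fl}, familiar from the study of locally linearly dependent operators \cite{BS}. A specialization argument makes it available over $\F$.

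\begin{lemma}\label{flanders}
Let $B_1,\dots,B_u\in\F^{a\times b}$, and let $z=(z_1,\dots,z_a)$ be indeterminates. Suppose that $zB_1,\dots,zB_u$ span a space of dimension $t$ over $\F(z)$. Then there are subspaces $V\subseteq\F^u$ and $W\subseteq\F^b$ with $\dim V=u-t$ and $\dim W=t$ such that, for every $v\in V$, all rows of $\sum_jv_jB_j$ lie in $W$.
\end{lemma}

\begin{proof}
Write the matrix with rows $zB_1,\dots,zB_u$ as $M=\sum_iz_iM_i$ with $M_i\in\F^{u\times b}$. Then $vM_i$ is the $i$th row of $\sum_jv_jB_j$. So we need subspaces of the stated dimensions with
\begin{equation}\label{incl}
VM_i\subseteq W\quad\text{for }i=1,\dots,a.
\end{equation}
Over $\F(z)$, take for $V$ the left kernel of $M$ and for $W$ its row space. Differentiating $vM=0$ with respect to $z_i$ gives $vM_i=-(\partial v/\partial z_i)M\in W$. Thus \eqref{incl} holds over $\F(z)$.

We now remove the indeterminates one at a time. Suppose that \eqref{incl} holds for subspaces $V,W$ over $\Bbbk(x)$, where $\Bbbk\supseteq\F$ is a field. Let $\mathcal O$ be the localization of $\Bbbk[x]$ at $(x)$. Let $V_0$ and $W_0$ be the images of $V\cap\mathcal O^u$ and $W\cap\mathcal O^b$ under $x\mapsto0$. The module $\mathcal O^u/(V\cap\mathcal O^u)$ is finitely generated and torsion-free, hence free. So $V\cap\mathcal O^u$ is a direct summand of $\mathcal O^u$, and $\dim_\Bbbk V_0=\dim V$. Likewise $\dim_\Bbbk W_0=\dim W$. As $M_i$ has entries in $\F$, we have $V_0M_i\subseteq W_0$. After $a$ such steps we arrive at subspaces over $\F$.
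\end{proof}

We can now compare the conullity functions of a code and its lift.

\begin{proposition}\label{compare}
Let $\alpha$ be $s$-generic and $L=L_\alpha(C)$. Let $X\in\Sigma(\F^{b+k})$ and $r=\dim_\K L(X)$. If $r\ge1$ and $\dim X-r<s$, then there is $Y\in\Sigma(\F^b)$ with
$$
\dim Y\le\dim X-r\quad\text{and}\quad\dim C(Y)\ge r.
$$
\end{proposition}

\begin{proof}
Let $Y_0=\{y\in\F^b:(y,0)\in X\}$. Extend a basis of $Y_0\oplus0$ to a basis of $X$ by vectors $(y_j,\lambda^{(j)})$, $1\le j\le u$. Then $\dim X=\dim Y_0+u$, and the matrices $B_j=A(\lambda^{(j)})\in C$ are linearly independent. Choose $Q\in\F^{b\times b}$ with left kernel $Y_0$. Its left kernel over $\K$ is $\K Y_0$.

Each element of $\K X$ is uniquely of the form $(y,0)+\sum_j\mu_j(y_j,\lambda^{(j)})$ with $y\in\K Y_0$ and $\mu\in\K^u$. It lies in $L$ if and only if $y=\sum_j\mu_j(\alpha B_j-y_j)$. Hence
$$
L(X)\cong\Big\{\mu\in\K^u:\sum_j\mu_j(\alpha B_j-y_j)Q=0\Big\}.
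$$
So the matrix with rows $(zB_j-y_j)Q$ has rank $u-r$ at $z=\alpha$. Its minors of order $u-r+1$ are polynomials over $\F$ of degree at most $u-r+1\le s$ that vanish at $\alpha$. They are therefore zero. Their homogeneous parts of degree $u-r+1$ are the minors of the same order of the matrix with rows $zB_jQ$. Thus the latter matrix has rank $t\le u-r$ over $\F(z)$.

Apply Lemma~\ref{flanders} to $B_1Q,\dots,B_uQ$, and put $Y=\{y\in\F^b:yQ\in W\}$. Then $\dim Y\le\dim Y_0+t\le\dim X-r$. Moreover $\sum_jv_jB_j\in C(Y)$ for all $v\in V$, and so $\dim C(Y)\ge u-t\ge r$.
\end{proof}

\begin{theorem}\label{lift}
If $\alpha$ is $s$-generic, then
$$
\min\{d_r(C),s\}+r\;\le\;d_r(L_\alpha(C))\;\le\;d_r(C)+r\quad\text{for }r=1,\dots,k.
$$
In particular, if $s\ge b$, then $d_r(L_\alpha(C))=d_r(C)+r$ for all $r$.
\end{theorem}

\begin{proof}
Write $L=L_\alpha(C)$. Choose $Y$ of dimension $d_r(C)$ and an $r$-dimensional space $\Lambda\subseteq\F^k$ with $A(\Lambda)\subseteq C(Y)$. The words $(\alpha A(\lambda),\lambda)$ with $\lambda\in\K\Lambda$ lie in $L(Y\oplus\Lambda)$. This gives the upper bound.

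For the lower bound, we may suppose that $d_r(L)-r<s$. Choose $X$ of dimension $d_r(L)$ with $\dim_\K L(X)\ge r$. Proposition~\ref{compare} gives $Y$ with $\dim Y\le d_r(L)-r$ and $\dim C(Y)\ge r$. Hence $d_r(C)+r\le d_r(L)$.
\end{proof}

\begin{example}
Let $C$ be the space of alternating $3\times3$ matrices. Its generalized weights are $2,3,3$, and so its lift at a $3$-generic $\alpha$ has generalized weights $3,5,6$. Choose the basis so that $\alpha A(\lambda)$ is the cross product of $\alpha$ and $\lambda$. Then $(0,\alpha)$ is a word of minimum weight which is not a multiple of a word with $\lambda\in\F^3$.

The hypothesis on $\alpha$ cannot be dropped. Let $A_1$ and $A_2$ be obtained from $I_b$ by adding a zero row at the bottom and at the top, respectively. Their span $C$ has $d_1(C)=b$. But for $\alpha=(1,\theta,\dots,\theta^b)$, the lift contains the word $(0,\dots,0,\theta,-1)$, of weight at most $2$.
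\end{example}

\section{Delsarte Codes associated to Boolean Formulas}\label{sec4}

The construction in this section, and the gap that it produces for unsatisfiable formulas, are essentially those of \cite{GRT}. We give a short direct proof, since we also need formulas with exactly one satisfying assignment.

Let $\Phi$ be a 3-CNF formula in $x_1,\dots,x_N$, and let
$$
R=\F[x_1,\dots,x_N]/(x_1^2-x_1,\dots,x_N^2-x_N).
$$
The monomials $x_S=\prod_{i\in S}x_i$ form a basis of $R$. Let $R_j$ be the span of those with $|S|\le j$. To each clause corresponds a \emph{clause polynomial} $g\in R_3$, which equals $1$ at the points of $\{0,1\}^N$ violating the clause and $0$ at the others.

\begin{definition}
The \emph{moment matrix} of a linear map $\varphi:R_{2D}\to\F$ is
$$
M_\varphi=\big(\varphi(x_Sx_T)\big)_{|S|,|T|\le D}.
$$
We call $\varphi$ a \emph{functional of level $D$} for $\Phi$ if $\varphi(gf)=0$ for every clause polynomial $g$ and every $f\in R_{2D-3}$.
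\end{definition}

The map $\varphi\mapsto M_\varphi$ is linear and injective. The evaluation $\ev_v$ at a point $v\in\{0,1\}^N$ has a moment matrix of rank one. If $v$ satisfies $\Phi$, then $\ev_v$ is a functional of every level.

\begin{lemma}\label{moment}
Suppose that $\Phi$ has at most one satisfying assignment. Let $\varphi\ne0$ be a functional of level $D\ge1$ with $\rank M_\varphi<D$. Then $\varphi$ is a multiple of $\ev_v$ for a satisfying assignment $v$.
\end{lemma}

\begin{proof}
We use induction on $D$. The case $D=1$ is vacuous, so let $D\ge2$. For each $i$, define functionals of level $D-1$ by
$$
\varphi_{i,1}(f)=\varphi(x_if)\quad\text{and}\quad\varphi_{i,0}(f)=\varphi((1-x_i)f)\quad\text{for }f\in R_{2D-2}.
$$
Consider the bilinear form $(f,f')\mapsto\varphi(ff')$ on $R_D$. The Gram matrix of the elements $x_ix_S$ and $(1-x_i)x_S$, $|S|\le D-1$, is block diagonal, with blocks $M_{\varphi_{i,1}}$ and $M_{\varphi_{i,0}}$. Hence
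$$
\rank M_{\varphi_{i,1}}+\rank M_{\varphi_{i,0}}\le\rank M_\varphi\le D-1.
$$
Suppose that $\varphi_{i,1}$ and $\varphi_{i,0}$ are both nonzero. Then both ranks are less than $D-1$. By induction, both functionals are nonzero multiples of $\ev_v$, where $v$ is the unique satisfying assignment. But $\varphi_{i,1}(1-x_i)=0$ forces $v_i=1$, while $\varphi_{i,0}(x_i)=0$ forces $v_i=0$. This is impossible.

So for each $i$ there is $v_i\in\{0,1\}$ with $\varphi((x_i-v_i)f)=0$ for all $f\in R_{2D-2}$. It follows that $\psi=\varphi-\varphi(1)\ev_v$ vanishes on $R_{2D-1}$. Also $\rank M_\psi\le D$. If $\psi(x_S)\ne0$ for some $S$ of size $2D$, then the submatrix of $M_\psi$ indexed by the $D$-subsets of $S$ is a nonzero multiple of a permutation matrix. This gives $\rank M_\psi\ge\binom{2D}{D}>D$, a contradiction. Therefore $\varphi=\varphi(1)\ev_v$, and $\varphi(1)\ne0$. Since $\varphi(g)=0$ for every clause polynomial $g$, the assignment $v$ satisfies $\Phi$.
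\end{proof}

\begin{proposition}\label{hardC}
Fix $w\ge2$. From a 3-CNF formula $\Phi$ one can compute in polynomial time linearly independent matrices $A_1,\dots,A_k\in\F^{a\times a}$, with $k\ge1$ and $a>w$, such that $C=\langle A_1,\dots,A_k\rangle$ and $C_0=\langle A_1,\dots,A_{k-1}\rangle$ have the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is satisfiable, then $A_k+C_0$ contains a matrix of rank one.
\item[(b)] If $\Phi$ is unsatisfiable, then every nonzero matrix in $C$ has rank at least $w$.
\item[(c)] If $\Phi$ has at most one satisfying assignment, then every nonzero matrix in $C_0$ has rank at least $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functionals of level $w$ are the solutions of a linear system of polynomial size. If all of them vanish at $1$, then $\Phi$ is unsatisfiable, and we take $k=1$ and $A_1=I_{w+1}$. Otherwise, compute a basis $\varphi_1,\dots,\varphi_k$ with $\varphi_k(1)=1$ and $\varphi_j(1)=0$ for $j<k$. Let $A_j=M_{\varphi_j}$, bordered by zeros if necessary so that $a>w$. Since $\ev_v(1)=1$, we obtain (a), and Lemma~\ref{moment} gives (b) and (c).
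\end{proof}

\section{Hardness of Decoding Vector Codes}\label{sec5}

All the hardness results of this section come from the following reduction.

\begin{theorem}\label{main}
Fix $w\ge2$. From a 3-CNF formula $\Phi$ one can compute in polynomial time a field $\K=\F_{q^m}$ and a $w\times n$ matrix $H=(H_0\mid\sigma)$ over $\K$, with last column $\sigma$, such that $w+2\le n\le m$, the matrix $H_0$ has rank $w$, the first row of $H$ has weight $n$, and the following hold.
\begin{enumerate}
\item[(a)] If $\Phi$ is satisfiable, then $d_1(\ker H)=2$, and $H_0e^\T=\sigma$ has a solution with $\wt(e)\le2$.
\item[(b)] If $\Phi$ is unsatisfiable, then $\ker H$ is an MRD code of minimum distance $w+1$, and every solution of $H_0e^\T=\sigma$ has $\wt(e)\ge w$.
\item[(c)] If $\Phi$ has at most one satisfying assignment, then $\ker H_0$ is an MRD code of minimum distance $w+1$.
\end{enumerate}
\end{theorem}

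\begin{proof}
Take $A_1,\dots,A_k$ from Proposition~\ref{hardC}, and put $n=a+k$. By Lemma~\ref{generic}, we can construct $\K$ with $m\ge n$, a vector $\alpha\in\K^a$ and a matrix $\Gamma\in\K^{w\times a}$ whose $a+wa$ entries together form a $2w$-generic tuple. Define
$$
H=\Gamma H_\alpha.
$$
Let $z$ be a vector and $Z$ a matrix of indeterminates, corresponding to $\alpha$ and $\Gamma$.

The first $a$ columns of $H_0$ form $\Gamma$, whose minors of order $w$ are nonzero by genericity. So $\rank H_0=w$. If $\zeta$ is the first row of $Z$, then the first row of $ZH_z$ has the entries $\zeta_1,\dots,\zeta_a$ and $-zA_j\zeta^\T$ for $1\le j\le k$. These polynomials are linearly independent over $\F$ and have degree at most $2$. Hence the first row of $H$ has weight $n$. In particular, $\ker H$ has no word of weight $1$.

Next, we claim that
\begin{equation}\label{project}
X\in\Sigma(\F^n),\quad\dim X\le w,\quad L_\alpha(C)(X)=0\quad\Longrightarrow\quad(\ker H)(X)=0.
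\end{equation}
Let $t=\dim X$, and let the rows of $B$ form a basis of $X$. By \eqref{conull}, some minor of order $t$ of $H_\alpha B^\T$ is nonzero, and so is the same minor of $H_zB^\T$. Consider the determinant of the first $t$ rows of $ZH_zB^\T$. It is a polynomial over $\F$ of degree at most $2w$. It is nonzero, because it becomes the minor just found when the first $t$ rows of $Z$ are replaced by suitable unit vectors. So it does not vanish at $(\alpha,\Gamma)$. Thus $HB^\T$ has rank $t$, and \eqref{project} follows from \eqref{conull}.

(a) There is $\lambda\in\F^k$ with $\lambda_k=1$ and $\rank A(\lambda)=1$. The word $(\alpha A(\lambda),\lambda)$ lies in $L_\alpha(C)\subseteq\ker H$ and has weight at most $2$. Writing it as $(-e,1)$, we get $H_0e^\T=\sigma$ and $\wt(e)\le2$.

(b) Here $d_1(C)\ge w$, and so $d_1(L_\alpha(C))\ge w+1$ by Theorem~\ref{lift}. By \eqref{project}, also $d_1(\ker H)\ge w+1$. As the redundancy is $w$, equality holds and the code is MRD. If $H_0e^\T=\sigma$, then $(-e,1)\in\ker H$, and hence $\wt(e)\ge w$.

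(c) The words of $L_\alpha(C)$ with last coordinate $0$ form a copy of $L_\alpha(C_0)$. By Theorem~\ref{lift}, this code has no nonzero word of weight at most $w$. Now apply \eqref{project} to the subspaces of $\F^{n-1}\oplus0$, and conclude as in (b).
\end{proof}

\begin{corollary}\label{npc}
For every fixed $q$, the following hold.
\begin{enumerate}
\item[(a)] \textsc{Rank Decoding} is NP-complete, even when $\tau=2$ and $H$ has three rows.
\item[(b)] \textsc{Rank Distance} is NP-complete, even when $\tau=2$ and $H$ has two rows. Deciding whether a vector code of redundancy two with $n\le m$ is MRD is coNP-complete.
\item[(c)] It is NP-hard to approximate, within any constant factor, the least weight of a vector with a given syndrome. The same is true of $d_r(L)$, for each fixed $r\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} with $w=3$ for (a), with $w=2$ for (b), and with large $w$ for (c). To pass from $d_1$ to $d_r$, replace $L$ by $L'=L\oplus\K^{r-1}$. Every $r$-dimensional subcode of $L'$ meets $L\oplus0$ nontrivially, and so $d_1(L)\le d_r(L')\le d_1(L)+r-1$.
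\end{proof}

\begin{remark}
The parameters in (a) and (b) are the smallest possible, unless $\mathrm P=\mathrm{NP}$. A vector of weight one is a multiple of some $x\in\F^n$. So for $\tau=1$ both problems reduce to $\F$-linear algebra, namely to solving $Hx^\T=\mu\sigma$ with $\mu\in\K\setminus\{0\}$, or $Hx^\T=0$. If $H$ has at most two rows, then every attainable syndrome is attained in weight at most $2$. If $H$ has one row and $n\ge2$, then $d_1(\ker H)\le2$.

The problems also remain NP-complete for $\tau=2$ and codes of length exactly $m$, with rate close to any prescribed number in $(0,1)$. Indeed, $m$ may be enlarged in Theorem~\ref{main}. We can then take the direct sum with a Gabidulin code of the required length and dimension, of minimum distance greater than $w$, and extend the syndrome by zeros.
\end{remark}

\subsection{Gabidulin codes}
Wei duality turns codes of redundancy two into codes of dimension two, and this yields a result on Gabidulin codes.

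\begin{corollary}\label{gab}
It is NP-hard to compute the minimum distance of a vector code of dimension two. Given a Gabidulin code, a word $y$ and an integer $\tau$, it is NP-complete to decide whether $y$ is within rank distance $\tau$ of the code. This holds already for Gabidulin codes of dimension one and $\tau=n-2$.
\end{corollary}

\begin{proof}
Take $w=2$ in Theorem~\ref{main}. Let $L=\ker H$, and let $g,y$ be the rows of $H$, so that $L^\perp=\K g+\K y$. We apply Theorem~\ref{wei}. If $\Phi$ is satisfiable, then $d_1(L)=2$, so $n-1$ is not a generalized weight of $L^\perp$. Since $d_1(L^\perp)<d_2(L^\perp)\le n$, we get $d_1(L^\perp)\le n-2$. If $\Phi$ is unsatisfiable, then the generalized weights of $L$ are $3,\dots,n$, and so $d_1(L^\perp)=n-1$. This proves the first assertion.

Since $\wt(g)=n$, the code $\K g$ is a Gabidulin code. Every word of $L^\perp$ outside $\K g$ is a multiple of some $y-\mu g$. Hence the distance from $y$ to $\K g$ equals $d_1(L^\perp)$. Membership in NP is clear.
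\end{proof}

\subsection{Unique decoding}
Gabidulin codes can be decoded in polynomial time up to half their minimum distance \cite{Gab}. This does not extend to all MRD codes, unless $\mathrm{NP}=\mathrm{RP}$.

\begin{corollary}\label{unique}
Fix $d\ge5$. Suppose that a polynomial time algorithm finds $e$ from $H$ and $He^\T$ whenever $\ker H$ is an MRD code of minimum distance $d$ and $\wt(e)\le2$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

\begin{proof}
By the theorem of Valiant and Vazirani \cite{VV}, there is a randomized polynomial time map $\Phi\mapsto\Phi'$ on 3-CNF formulas with two properties. If $\Phi$ is unsatisfiable, then so is $\Phi'$. If $\Phi$ is satisfiable, then with at least inverse polynomial probability $\Phi'$ has exactly one satisfying assignment.

Apply Theorem~\ref{main} to $\Phi'$ with $w=d-1$, and run the algorithm on $(H_0,\sigma)$ for the time allowed to it. Accept if it returns $e$ with $H_0e^\T=\sigma$ and $\wt(e)\le2$. By part (b) of the theorem, an unsatisfiable $\Phi$ is never accepted. By parts (a) and (c), we accept whenever $\Phi'$ has exactly one satisfying assignment. Repeating polynomially many times puts 3-SAT in RP.
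\end{proof}

\begin{remark}
These are worst-case statements, and in Theorem~\ref{main} the degree $m$ is much larger than $n$. They say nothing about the random instances used in cryptography.
\end{remark}

\section{Lifts for Unbounded Weights}\label{sec6}

Lemma~\ref{generic} gives a field of polynomial degree only when $s$ is bounded. We now show that the tuples built for $s=2$ already preserve all ranks up to an additive error.

Let $C$ and $A_1,\dots,A_k\in\F^{a\times b}$ be as in Section~\ref{sec3}. Take $p$ and $\omega_1,\dots,\omega_a$ from Lemma~\ref{generic} with $N=a$ and $s=2$, and let $m=4kp^2$. Write $\K=\F(\theta)$ and $\alpha=(\theta^{\omega_1},\dots,\theta^{\omega_a})$. Let $U\subseteq\F[x]$ be the span of $x^{\omega_1},\dots,x^{\omega_a}$.

\begin{lemma}\label{sidon}
If $\mu_1,\dots,\mu_u\in\K$ are linearly independent over $\F$ and $u\le k$, then
$$
\mathcal Z=\Big\{(f_1,\dots,f_u)\in U^u:\sum_i\mu_if_i(\theta)=0\Big\}
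$$
has dimension at most $\binom u2$ over $\F$.
\end{lemma}

\begin{proof}
A matrix with $u$ columns and entries in $U\cup\F$ has minors of degree less than $m$. So its rank over $\F(x)$ equals its rank at $x=\theta$. Let the rows of $M$ form a basis of $\mathcal Z$. No nonzero $c\in\F^u$ lies in the row space of $M$ over $\F(x)$. Otherwise $c$ would lie in the row space of $M(\theta)$, giving $\sum_ic_i\mu_i=0$. Thus the right kernel of $M$ over $\F(x)$ lies in none of the finitely many hyperplanes defined over $\F$. As $\F(x)$ is infinite, this kernel contains a vector $(h_1,\dots,h_u)^\T$ whose entries are linearly independent over $\F$. We may assume that they are polynomials.

The space $\mathcal Z$ lies in the kernel of the $\F$-linear map $U^u\to\F[x]$ given by $(f_i)\mapsto\sum_ih_if_i$. The $\F$-span of the $h_i$ contains polynomials of $u$ distinct degrees $\delta_1,\dots,\delta_u$. So the image of the map contains polynomials of all the degrees $\delta_i+\omega_j$. By Lemma~\ref{generic}, two distinct translates of $\{\omega_1,\dots,\omega_a\}$ share at most one element. Hence the image has dimension at least $ua-\binom u2$, and the lemma follows.
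\end{proof}

\begin{proposition}\label{additive}
If $\lambda\in\K^k$ and $v\in\supp(\lambda)$, then $\wt(\alpha A(\lambda))\ge\rank A(v)-\binom k2$.
\end{proposition}

\begin{proof}
We may assume that $v\ne0$. Take a basis $v_1=v,v_2,\dots,v_u$ of $\supp(\lambda)$, and write $\lambda=\sum_i\mu_iv_i$. The $\mu_i$ are linearly independent over $\F$, since $\wt(\lambda)=u$. Let $y=\alpha A(\lambda)$. For $c\in\supp(y)^\perp$ we have
$$
0=yc^\T=\sum_i\mu_if_i(\theta),\quad\text{where }f_i=(x^{\omega_1},\dots,x^{\omega_a})A(v_i)c^\T\in U.
$$
So $c\mapsto(f_1,\dots,f_u)$ is a linear map from $\supp(y)^\perp$ to $\mathcal Z$. Every $c$ in its kernel satisfies $A(v)c^\T=0$. By Lemma~\ref{sidon}, $b-\wt(y)\le\binom u2+b-\rank A(v)$.
\end{proof}

\begin{theorem}\label{approx}
Let $\delta=d_1(C)$, and let $\delta'$ be the least rank in $A_k+\langle A_1,\dots,A_{k-1}\rangle$. Given $\ell\ge1$, one can compute, in time polynomial in $a$, $b$ and $\ell$, a field $\K$ and a matrix $H=(H_0\mid\sigma)$ over $\K$ such that
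\begin{gather*}
\ell\delta-\tbinom k2\le d_1(\ker H)\le\ell\delta+1,\\
\ell\delta'-\tbinom k2\le\min\{\wt(e):H_0e^\T=\sigma\}\le\ell\delta'+1.
\end{gather*}
\end{theorem}

\begin{proof}
Replace each $A_j$ by the block diagonal matrix with $\ell$ copies of $A_j$. This multiplies all ranks by $\ell$ and leaves $k$ unchanged. Choose $\K$ and $\alpha$ as above for the new matrices, and let $H=H_\alpha$. The solutions $e$ correspond to the words $(-e,1)=(\alpha A(\lambda),\lambda)$ with $\lambda_k=1$. The upper bounds come from words with $\lambda\in\F^k$. If $\lambda\ne0$, then $\supp(\lambda)$ contains a nonzero $v$, and if $\lambda_k=1$, then it contains some $v$ with $v_k=1$. So the lower bounds follow from Proposition~\ref{additive}.
\end{proof}

\begin{remark}
For $\ell\ge k^2/\varepsilon$, the two quantities in Theorem~\ref{approx} lie within a factor $1\pm\varepsilon$ of $\ell\delta$ and $\ell\delta'$. Thus inapproximability results for Delsarte codes pass deterministically to vector codes, with a polynomial increase in size and an arbitrarily small loss in the factor. This includes results for the Hamming metric, since a block code is a Delsarte code of diagonal matrices. For example, Cheng and Wan \cite{CW} proved that, for every $\varepsilon>0$, the minimum Hamming distance of a code of length $n$ cannot be approximated in polynomial time within $2^{(\log n)^{1-\varepsilon}}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$. By Theorem~\ref{approx}, the same holds for the minimum rank distance of vector codes.
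\end{remark}

\end{document}
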